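# Propensity Score Stratification with Strata Chosen by Balance Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treatment effects are often estimated by stratifying on an estimated propensity score, with a stratum split in two whenever a $t$-test finds that the score differs between its treated and control units. The procedures of Imbens and Rubin and of Becker and Ichino are of this kind. No limit distribution appears to be available for the resulting estimators. This paper proves that they are root-$n$ consistent and asymptotically normal, with or without regression adjustment within strata, and gives a consistent variance estimator. For every critical value of at least one, the splitting stops at $n^{1/3}$ strata, up to logarithmic factors. The same limit holds for any stratification that passes the balance tests with at most $n^{1/2-\eta}$ strata, and the exponent $1/2$ is sharp.

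**Key words.** Subclassification; blocking; estimated propensity score; balance tests; data-dependent partitions; branching processes.

## 1. Introduction

Stratification is among the oldest ways of adjusting for confounding (Cochran (1968), Rosenbaum and Rubin (1984)). The researcher sorts the units by an estimated propensity score, compares treated and control units within strata, and averages the comparisons. A fixed number of strata leaves a bias that does not vanish. Applied work therefore often lets the data choose the strata, splitting each one until the score is balanced within it. Dehejia and Wahba (1999) refined their strata by balance checks, and Becker and Ichino (2002) provided a widely used implementation. Imbens (2015) and Imbens and Rubin (2015, Chapters 13 and 17) recommend a median splitting algorithm followed by regression within strata.

This paper derives the limit distribution of these estimators, which to the author's knowledge has been unknown. The number and the locations of the strata depend on the treatment indicators. The sorting depends discontinuously on a first step computed from the same sample. Moreover, the tests have a fixed level, so false rejections continue at every scale, and it is not evident when the splitting ends.

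The paper makes two contributions. The first is an asymptotic linear representation that holds for every stratification which passes the balance tests and has at most $n^{1/2-\eta}$ strata. It covers the average effect and the effect on the treated, trimming, and possibly misspecified regression adjustment. The first step is neither rounded nor computed on a separate sample. The second is a proof that the splitting algorithms produce $n^{1/3}$ strata up to logarithmic factors, so that the representation applies to them.

The closest earlier result is due to Wang, Zhang, Richardson and Zhou (2016). They proved root-$n$ consistency for $K$ strata of equal size when $K/\sqrt n\to\infty$ and $K\log K/n\to0$. They also obtained a normal limit for a doubly robust variant with a correctly specified outcome model. Theorem 3 below shows that the algorithms studied here produce far fewer strata than their root-$n$ condition requires. Lunceford and Davidian (2004) and Williamson, Morley, Lucas and Carpenter (2012) treat a fixed number of strata. Liu and Qin (2022) and Xu and Otsu (2022) study different estimators, which group units by an isotonic fit. The effect of an estimated score was derived by Hahn and Ridder (2013) for nonparametric regression, and by Abadie and Imbens (2016) and He and Han (2023) for matching with a discretized first step.

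Section 2 describes the setting, the two algorithms, and the main idea. Section 3 states the results, and Section 4 concludes. All proofs are in the Appendix.

## 2. The Setting, Examples, and the Main Idea

### 2.1 The Setting

Let $(X_i,D_i,Y_i)$, $i\le n$, be i.i.d. copies of $(X,D,Y)$, with covariates $X\in\mathbf R^d$ and treatment $D\in\{0,1\}$. Put $m_l(x)=\mathbf E[Y|X=x,D=l]$ and $\tau(x)=m_1(x)-m_0(x)$. Under unconfoundedness, $\tau(x)$ is the conditional average treatment effect. Write $T_\theta=X^\top\theta$ and $T=T_{\theta_0}$, and suppose that
$$P\{D=1|X\}=F(T).$$

Fix a compact interval $\mathcal T$, and let $J_\theta=1\{T_\theta\in\mathcal T\}$ and $J=J_{\theta_0}$. Let either $Q=1$ or $Q=D$, and define
$$\tau_\theta=\mathbf E[J_\theta Q\,\tau(X)]\big/\mathbf E[J_\theta Q].$$
Given a first step $\hat\theta$, the target is $\tau_{\hat\theta}$, the effect in the subpopulation that survives trimming (compare Crump, Hotz, Imbens and Mitnik (2009)). If $\mathcal T$ is large enough, nothing is trimmed. The target is then the usual average effect when $Q=1$, and the effect on the treated when $Q=D$.

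Sort the units by $t_i=X_i^\top\hat\theta$, breaking ties by label. A *run* is a set of consecutive units. A *stratification* is a partition of $\{i:t_i\in\mathcal T\}$ into $K$ nonempty runs, called strata.

Let $V$ be a vector of functions of $X$ whose first entry is one. In a stratum $B$, let $\hat\tau_B$ be the coefficient of $D$ in the least squares regression of $Y$ on $D$ and $V$. The index $t_i$ may be included as a further regressor, and all results hold either way. Thus the difference in means and the regression on all covariates are both covered.

Two conventions handle degenerate strata. If regressing $D$ on the other regressors leaves a residual sum of squares below a fixed tolerance $\kappa\in(0,1/2]$, the difference in means is used. If $B$ lacks treated or control units, $\hat\tau_B$ and the residuals are set to zero. The estimator is
$$\hat\tau=\frac1{Q_\bullet}\sum_BQ_B\hat\tau_B,\qquad Q_B=\sum_{i\in B}Q_i,\qquad Q_\bullet=\sum_BQ_B .$$

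Finally, fix a twice continuously differentiable function $G$ with $G'>0$, such as the identity or $F$. The *balance statistic* $S_B$ is the two-sample $t$-statistic that compares $G(t_i)$ between the treated and control units of $B$. It may use pooled or separate variances.

### 2.2 Examples

**Example 1: Median Splitting.** In the algorithm of Imbens and Rubin (2015), all retained units start in one group. A group $B$ of size $N$ with $|S_B|>c$ is split into its lowest $\lfloor N/2\rfloor$ units and the rest. The split is withheld if either half would have fewer than prescribed fixed numbers of treated units, controls, or units in all. This is repeated until no group is split. Typical critical values $c$ are $1$ and $1.96$.

**Example 2: Midpoint Splitting.** As in Becker and Ichino (2002), one starts with a fixed finite partition of $\mathcal T$ into intervals. An interval whose units give $|S_B|>c$ is halved on the scale of $G$, and the halves are tested in turn. Any convention that does not use the outcomes may be adopted for intervals with at most $(\log n)^2$ units, where the test may be undefined.

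### 2.3 A Heuristic Outline

This subsection is informal, and the proofs do not rely on it. In a stratum of width $h$, the mean of $S_B$ is of order $\sqrt{nh^3}$. The test therefore forces $h$ down to about $n^{-1/3}$. Strata of this width are too coarse for a bias of order $h$ to be negligible. The bias, however, is a within-stratum covariance between the propensity score and an outcome regression. It is a product of two discretization errors and has order $h^2=n^{-2/3}$. A population bound of this product form appears in Song (2013, Section 2.3). Lemma A5 gives a sample version that holds for all balanced runs simultaneously.

Each stratum also contributes a random second order error, so the number of strata must be $o(\sqrt n)$. Below width $n^{-1/3}$, the splits are false rejections. The statistics of a group and of either half are then nearly standard normal, with correlation $8^{-1/2}$. The false rejections behave like a branching process, which turns out to be subcritical when $c\ge1$.

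## 3. Asymptotic Theory and Inference

### 3.1 General Results

Assumptions C1–C3 concern the model, and Assumption G concerns the stratification. Total variation is denoted by $\mathrm{TV}$.

**Assumption C1:** (i) $X$ is bounded and $P\{T\in\mathcal T\}>0$. The function $F:\mathbf R\to(0,1)$ is twice continuously differentiable with $F'>0$.

(ii) $m_0$, $m_1$, $V$ and $\mathrm{Var}(Y|X,D)$ are bounded.

(iii) $X=(X_1,X_2^\top)^\top$, where the scalar $X_1$ has a nonzero coefficient in $\theta_0$ and a conditional density with $\mathbf E[\mathrm{TV}(f(\cdot|X_2))]<\infty$. As functions of $x_1$, the entries of $m_0$, $m_1$ and $V$ have total variation bounded uniformly in $x_2$.

**Assumption C2:** On an open interval $\mathcal T^+\supset\mathcal T$, the functions
$$\bar\tau(t)=\mathbf E[\tau(X)|T=t],\qquad \Sigma(t)=\mathbf E[VV^\top|T=t],$$
$$\gamma(t)=\Sigma(t)^{-1}\mathbf E[V\{Y-D\bar\tau(T)\}|T=t]$$
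have versions of bounded variation, and the eigenvalues of $\Sigma(t)$ are at least some $\lambda>0$.

**Assumption C3:** $\hat\theta$ is a function of $(X_i,D_i)_{i\le n}$, and $\hat\theta-\theta_0=O_P(n^{-1/2})$.

The entries of $X_2$ may be discrete or functions of one another. The regression functions may jump, and the density of $T$ need not be bounded away from zero. The eigenvalue condition is vacuous when $V=1$.

**Assumption G:** The stratification is a function of $(X_i,D_i)_{i\le n}$. With probability approaching one,

(i) $|S_B|\le\log n$ for every stratum with more than $(\log n)^2$ units, and

(ii) $K\le n^{1/2-\eta}$, where $\eta>0$ is fixed.

Let $v=F(1-F)$. Put $q=1$ if $Q=1$ and $q=F$ if $Q=D$, and let $k=q/v$. Define $e=D-F(T)$ and $u=Y-D\bar\tau(T)-V^\top\gamma(T)$, and set
$$\psi=\frac{J\{Q(\bar\tau(T)-\tau_{\theta_0})+k(T)eu\}}{\mathbf E[JQ]},\qquad \Gamma=\frac{\mathbf E[J\{k(T)F'(T)-k'(T)e\}uX]}{\mathbf E[JQ]} .$$

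**Theorem 1:** *Under Assumptions C1–C3 and G,*
$$\sqrt n(\hat\tau-\tau_{\hat\theta})=\frac1{\sqrt n}\sum_{i=1}^n\psi_i-\Gamma^\top\sqrt n(\hat\theta-\theta_0)+o_P(1).$$

Theorem 1 does not require $F$ to be known. For standard errors, suppose that it is known, as in a logit or probit model. Let $B(i)$ be the stratum of unit $i$, let $\hat u_i$ be its regression residual, and let $\hat e_i=D_i-F(t_i)$. Put $\hat\psi_i=0$ for trimmed units. Otherwise define
$$\hat\psi_i=\frac n{Q_\bullet}\{Q_i(\hat\tau_{B(i)}-\hat\tau)+k(t_i)\hat e_i\hat u_i\},$$
and let
$$\hat\Gamma=\frac1{Q_\bullet}\sum_{i:\,t_i\in\mathcal T}\{k(t_i)F'(t_i)-k'(t_i)\hat e_i\}\hat u_iX_i .$$

**Theorem 2:** *Suppose in addition that $\hat\theta-\theta_0=n^{-1}\sum_i\ell_i+o_P(n^{-1/2})$, where $\ell_i=\ell(X_i,D_i)$ has mean zero and finite variance. Let $\hat\ell_i$ satisfy $n^{-1}\sum_i\|\hat\ell_i-\ell_i\|^2=o_P(1)$. Then, with $\Omega=\mathbf E(\psi-\Gamma^\top\ell)^2$,*
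$$\sqrt n(\hat\tau-\tau_{\hat\theta})\overset d\to N(0,\Omega)\qquad\text{and}\qquad\frac1n\sum_{i=1}^n(\hat\psi_i-\hat\Gamma^\top\hat\ell_i)^2\overset P\to\Omega .$$
*If $\hat V_B$ is the Eicker–White variance of $\hat\tau_B$, the conventional estimator $n\sum_B(Q_B/Q_\bullet)^2\hat V_B$ converges in probability to*
$$\Omega_c=\mathbf E[Jk(T)^2e^2u^2]\big/(\mathbf E[JQ])^2 .$$

**Proposition 1:** *Theorem 1 is false if Assumption G(ii) is weakened to $K=O(\sqrt n)$.*

**Remarks 1:** The representation does not involve the stratification. Any two rules that satisfy Assumption G, used with the same $\hat\theta$ and $V$, give estimates that differ by $o_P(n^{-1/2})$.

**2:** Let $Q=1$, and let $\hat\theta$ be the maximum likelihood estimator, with score $eF'(T)X/v(T)$ and nonsingular information matrix $\mathcal I$. The identity $e^2=v(T)+(1-2F(T))e$ shows that $\Gamma$ is the covariance of $\psi$ with the score. Hence
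$$\Omega=\Omega_c+\frac{\mathrm{Var}(\bar\tau(T)|J=1)}{P\{J=1\}}-\Gamma^\top\mathcal I^{-1}\Gamma .$$
The conventional variance omits two terms of opposite signs. Both vanish when the treatment effect is constant and $V$ spans $X_2$.

**3:** Suppose that $Q=1$, nothing is trimmed, and $m_l(X)=l\bar\tau(T)+V^\top\gamma(T)$ for $l=0,1$. Then $\Gamma=0$, and $\hat\tau$ attains the efficiency bound of Hahn (1998).

### 3.2 The Examples Revisited

Let $f_\theta$ be the density of $T_\theta$. One further condition is needed to count the strata.

**Assumption SR:** $\mathrm{TV}(\sqrt{f_\theta})$ is bounded over a neighborhood of $\theta_0$.

Given Assumption C1, this holds if each $f_\theta$ is a mixture of a bounded number of unimodal densities. An example is a design whose continuous covariates have a log-concave density in each of finitely many discrete cells.

**Theorem 3:** *Suppose that Assumptions C1–C3 and SR hold, and that the strata are generated as in Example 1 or Example 2 with a fixed $c\ge1$. Then there is a constant $C$ such that, with probability approaching one,*
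$$n^{1/3}(\log n)^{-C}\le K\le n^{1/3}(\log n)^C .$$
*Moreover, Assumption G holds, so Theorems 1 and 2 apply to both algorithms.*

## 4. Conclusion

Splitting strata until the estimated score is balanced selects about $n^{1/3}$ strata. This is enough to make the bias negligible, and few enough that the data-driven choice has no first order effect. The resulting estimators are asymptotically normal, with a variance that can be estimated from the within-stratum regressions and the first step. The results concern a correctly specified index of fixed dimension and a fixed trimming interval. They do not cover data-driven selection of the covariates or of that interval.

## 5. Appendix

Throughout, $L=\log n$, $\delta=L/\sqrt n$ and $\Theta_n=\{\theta:\|\theta-\theta_0\|\le\delta\}$. Positive constants $C$ and $c_0$ may change from line to line, but do not depend on $n$, $\theta$ or the run. We write $x\lesssim y$, or $x=\tilde O(y)$, if $|x|\le CL^Cy$. The sample size is taken to be large.

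We work on the event $\hat\theta\in\Theta_n$, whose probability tends to one. On it, $|t_i-T_i|\le C\delta$, and every retained unit has $T_i\in\mathcal T^+$. All indices lie in a fixed compact set, on which $v$, $F'$ and $G'$ are bounded away from zero.

When a run $B$ is under discussion, $N$ is its size, $j$ is its first unit, and $\bar t$ is its mean index. Vectors are then restricted to $B$, and $\|\cdot\|$ is the Euclidean norm. We write $I_B$ for the open interval between the extreme indices of $B$, and put $p_i=F(T_i)$.

### 5.1 Preliminary Lemmas

Let $s=\tau(X)-\bar\tau(T)$ and $r=m_0(X)+F(T)s-V^\top\gamma(T)$. Then
$$u=\varepsilon+\tilde u,\qquad \varepsilon=Y-m_D(X),\qquad\tilde u=r+es .$$
Let $\Xi$ be the finite collection of the entries of $V\tilde u$, $e\tilde u$ and $VV^\top-\Sigma(T)$, each set to zero when $T\notin\mathcal T^+$. These variables are bounded. On $\{T\in\mathcal T^+\}$, their conditional means given $X$ are the entries of $Vr$, $v(T)s$ and $VV^\top-\Sigma(T)$. Hence $\mathbf E[\xi|T]=0$ for each $\xi\in\Xi$. Define the signed measure $\nu_{\xi,\theta}(A)=\mathbf E[\xi1\{T_\theta\in A\}]$.

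**Lemma A1:** *For $\theta$ near $\theta_0$, $f_\theta\le C$, and $|\nu_{\xi,\theta}|(\mathbf R)\le C\|\theta-\theta_0\|$ for every $\xi\in\Xi$.*

**Proof:** Put $g(x_1,x_2)=\mathbf E[\xi|X=x]f(x_1|x_2)$. By Assumptions C1 and C2, both $\sup|g(\cdot,x_2)|$ and $\mathrm{TV}(g(\cdot,x_2))$ are at most $C\,\mathrm{TV}(f(\cdot|x_2))$. The density of $\nu_{\xi,\theta}$ at $t$ is
$$|\theta_1|^{-1}\,\mathbf E\big[g\big((t-X_2^\top\theta_2)/\theta_1,X_2\big)\big].$$
The same formula with $\xi=1$ bounds $f_\theta$.

For $\xi\in\Xi$, the density vanishes almost everywhere at $\theta=\theta_0$. On the bounded range of $t$, moving from $\theta_0$ to $\theta$ changes the leading factor and the first argument of $g$ by at most $\rho=C\|\theta-\theta_0\|$. For any function $g$ on the line,
$$\int\sup_{|y|\le\rho}|g(x+y)-g(x)|\,dx\le2\rho\,\mathrm{TV}(g).$$
Taking the expectation over $X_2$ gives the result. $\blacksquare$

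**Lemma A2:** *With probability approaching one, the following hold simultaneously for all $\theta\in\Theta_n$, where $t_i=X_i^\top\theta$.*

*(a) For every interval $I$ and every $\xi\in\Xi\cup\{1\}$, with $N(I)=\#\{i:t_i\in I\}$,*
$$\Big|\sum_i\xi_i1\{t_i\in I\}-n\nu_{\xi,\theta}(I)\Big|\le C\big(\sqrt{N(I)L}+L\big).$$

*(b) Consider any fixed finite list of arrays $g_{B,i}(D_i)$ with $|g_{B,i}|\le b_{B,i}$, where the functions $g_{B,i}$ and the bounds $b_{B,i}$ are determined by the covariates and the ordered run $B$. For every run,*
$$\Big|\sum_{i\in B}\big\{g_{B,i}(D_i)-p_ig_{B,i}(1)-(1-p_i)g_{B,i}(0)\big\}\Big|\le C\sqrt L\,\|b_B\| .$$

*(c) For every run, $\|\Pi_Be\|\le C\sqrt L$. Here $\Pi_B$ projects onto the span of the columns of $X$, the columns of $V$, and the vector of ranks in $B$.*

**Proof:** For a class of sets of fixed VC dimension, the relative deviation inequalities of Vapnik and Chervonenkis give
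$$|P_nA-PA|\le C\big(\sqrt{P_nA\cdot L/n}+L/n\big)$$
for all its members, with probability approaching one (Boucheron, Bousquet and Lugosi (2005, Theorem 5.1)). Apply this to the sets $\{\pm\xi>y,\ T_\theta\in I\}$, and integrate over the bounded range of $y\ge0$. This proves (a).

Given the covariates, the ordering is determined by the signs of at most $n^2$ linear functions of $\theta\in\mathbf R^d$. There are thus at most $n^C$ ordered runs. Hoeffding's inequality and a union bound give (b). Applying (b) to an orthonormal basis of the range of $\Pi_B$ gives (c). $\blacksquare$

From now on we work on this event, which depends only on $(X_i,D_i)_{i\le n}$. By (a) and Lemma A1,
$$nP\{T_\theta\in I\}\le2N(I)+CL,\qquad N(I)\le2nP\{T_\theta\in I\}+CL\le C(n|I|+L).\tag{5.1}$$
In particular, at most $CL$ units are tied at any point, so $N-CL\le N(I_B)\le N$ for every run. By (b), a run with $N\ge L^2/3$ has $N_1\ge c_0N$ treated units and $N_0\ge c_0N$ controls.

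For a vector $\xi$ on $B$, define
$$[\xi]_B=\max_{\text{runs }R\subset B}|R|^{-1/2}\Big|\sum_{i\in R}\xi_i\Big| .$$

**Lemma A3:** *If the vector $b$ is monotone along $B$, then $|b^\top\xi|\le C\sqrt L\,\|b\|[\xi]_B$. If the function $g$ has Lipschitz constant $M$, then*
$$\sum_{i\in B}g(t_i)\xi_i\lesssim\big(\sqrt N|g(\bar t)|+M\|t-\bar t\|\big)[\xi]_B .$$

**Proof:** By separating positive and negative parts and reversing the order if needed, we may take $b_1\ge\dots\ge b_N\ge b_{N+1}=0$. Summation by parts gives
$$|b^\top\xi|\le[\xi]_B\sum_l(b_l-b_{l+1})\sqrt l\le[\xi]_B\sum_lb_l/\sqrt l .$$
The first claim follows by Cauchy–Schwarz. For the second, write $g(t_i)$ as the sum of the three monotone vectors $g(\bar t)$, $g(t_i)-g(\bar t)+M(t_i-\bar t)$ and $-M(t_i-\bar t)$. $\blacksquare$

Let $\omega_B$ be the largest oscillation of an entry of $(\bar\tau,\gamma,\Sigma)$ over $\{T_i:i\in B\}$, and define
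$$A_B=1+\sum_{\xi\in\Xi}[\xi]_B+\sqrt N\,\omega_B .$$

**Lemma A4:** *Under Assumption G(i), every stratum satisfies $\|t-\bar t\|\lesssim1$ and $N\lesssim n^{2/3}$. Furthermore,*
$$\sum_BA_B\lesssim K+K^{1/2}n^{1/4}+n^{1/3}.$$

**Proof:** The first two claims are trivial if $N\le L^2$. Otherwise, let $b$ be the centered vector of the $G(t_i)$. The numerator of $S_B$ is $Nb^\top D/(N_1N_0)$, and its denominator is at most $C\|b\|/N$. Thus $b^\top D\lesssim\|b\|$. On the other hand,
$$b^\top D=\sum_ib_iF(t_i)+\sum_ib_i\{p_i-F(t_i)\}+b^\top e .$$
The first term equals
$$\frac1{2N}\sum_{i,l}\{G(t_i)-G(t_l)\}\{F(t_i)-F(t_l)\}\ge c_0\|b\|^2 .$$
The second is at most $C\delta\sqrt N\|b\|\lesssim\|b\|$ in absolute value. The third is $\tilde O(\|b\|)$ by Lemma A3, since $[e]_B\le C\sqrt L$ by Lemma A2(b). Hence $\|t-\bar t\|\le C\|b\|\lesssim1$.

By Chebyshev's inequality, half of the units of $B$ lie in an interval of length $\tilde O(N^{-1/2})$. Then (5.1) gives $N\lesssim n^{2/3}$.

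Next, fix $\xi\in\Xi$ and write $\nu=\nu_{\xi,\hat\theta}$. For a run $R\subset B$, Lemma A2(a) gives $\sum_R\xi_i\lesssim\sqrt{|R|}+n|\nu(I_R)|$. The last term is $\tilde O(|R|)$ by (5.1), and it is also at most $n|\nu|(I_B)$. Taking the geometric mean of these two bounds,
$$[\xi]_B\lesssim1+\sqrt{n|\nu|(I_B)} .$$
The intervals $I_B$ are disjoint. By Cauchy–Schwarz and Lemma A1,
$$\sum_B[\xi]_B\lesssim K+\sqrt{Kn\delta}\lesssim K+K^{1/2}n^{1/4}.$$

Finally, by Assumption C2 there is a fixed finite measure $\mu$ with $\omega_B\le\mu(I_B^+)$, where $I_B^+=[\min_Bt_i-C\delta,\ \max_Bt_i+C\delta]$. Fix a point $x$. Among the strata with $x\in I_B^+$, all but two have all their indices within $C\delta$ of $x$. By (5.1), these contain $\tilde O(\sqrt n)$ units in total. Therefore
$$\sum_{B:\,x\in I_B^+}\sqrt{|B|}\lesssim n^{1/3}+K^{1/2}n^{1/4}.$$
Integration with respect to $\mu$ gives the same bound for $\sum_B\sqrt{|B|}\,\omega_B$. $\blacksquare$

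### 5.2 Proofs of Theorems 1 and 2

Write $Q_B\hat\tau_B=a^\top Y$, where the least squares weights $a$ depend only on the covariates and treatments. Let $a_i^*=k(t_i)\{D_i-F(t_i)\}$.

**Lemma A5:** *Under Assumption G(i), every stratum satisfies $\|a-a^*\|\lesssim1$ and*
$$a^\top(Y-\varepsilon)-\sum_{i\in B}\{Q_i\bar\tau(T_i)+a_i^*\tilde u_i\}\lesssim A_B .$$

**Proof:** *Step 1: the weights.* Let $H$ project onto the regressors other than $D$. Put $h=H(D-F(\bar t))$ and
$$\tilde D=D-HD=D-F(\bar t)-h .$$
Lemma A4 gives $\|p-F(\bar t)\|\lesssim1$, and Lemma A2(c) gives $\|He\|\lesssim1$. So $\|h\|\lesssim1$ and $\|\tilde D-e\|\lesssim1$. Applying Lemma A2(b) to $e_i^2$ and $Q_i$, we obtain
$$\|\tilde D\|^2=Nv(\bar t)+\tilde O(\sqrt N),\qquad Q_B=Nq(\bar t)+\tilde O(\sqrt N).$$
Hence there is a constant $C_1$ such that, for $N>L^{C_1}$, we have $\|\tilde D\|^2\ge c_0N$, neither convention of Section 2.1 is invoked, and
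$$a=w\tilde D,\qquad w=Q_B/\|\tilde D\|^2=k(\bar t)+\tilde O(N^{-1/2}).$$

If $N\le L^{C_1}$, the conventions ensure $\|a\|\le N/\sqrt\kappa\lesssim1$. Both claims are then immediate, since $Y-\varepsilon$ is bounded.

Assume now that $N>L^{C_1}$. We have the identity
$$a_i-a_i^*=\{w-k(t_i)\}e_i+\{w-k(t_i)\}\{p_i-F(t_i)\}+w\{F(t_i)-F(\bar t)\}-wh_i.\tag{5.2}$$
Each of the four vectors has norm $\tilde O(1)$, which proves the first claim.

*Step 2: $\|H\tilde u\|\lesssim A_B$.* Since $\|\tilde u\|\le C\sqrt N$, we may assume $A_B\le\sqrt N/L$. It suffices to treat the regression that includes the index. Let $b^\circ=(t-\bar t)/\|t-\bar t\|$.

The matrix $N^{-1}\sum_iV_iV_i^\top$ differs from $N^{-1}\sum_i\Sigma(T_i)$ by at most $CA_B/\sqrt N=o(1)$. Let $\mu_V(T)=\mathbf E[V|T]$, which is the first column of $\Sigma(T)$. Since $b^\circ$ is centered and monotone, Lemma A3 gives
$$\Big\|\sum_ib_i^\circ V_i\Big\|\le\Big\|\sum_ib_i^\circ\{V_i-\mu_V(T_i)\}\Big\|+C\sqrt N\omega_B\le C\sqrt LA_B=o(\sqrt N).$$
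So the Gram matrix of the columns of $(V/\sqrt N,\,b^\circ)$ has eigenvalues at least $\min(\lambda,1)/2$. Using Lemma A3 again,
$$\|H\tilde u\|\le CN^{-1/2}\Big\|\sum_iV_i\tilde u_i\Big\|+C|b^{\circ\top}\tilde u|\lesssim A_B .$$

*Step 3: $(a-a^*)^\top\tilde u\lesssim A_B$.* Multiply (5.2) by $\tilde u_i$ and sum over $B$. By Lemma A3, the first and third terms give $\tilde O([e\tilde u]_B)$ and $\tilde O([\tilde u]_B)$. The second gives $\tilde O(\delta\sqrt N)=\tilde O(1)$. The fourth gives at most $|w|\,\|h\|\,\|H\tilde u\|\lesssim A_B$ in absolute value.

*Step 4: the remaining part of the outcome.* Write
$$Y_i-u_i=D_i\bar\tau(T_j)+V_i^\top\gamma(T_j)+y_i,\tag{5.3}$$
where $y_i=D_i\Delta_i+V_i^\top\{\gamma(T_i)-\gamma(T_j)\}$ and $\Delta_i=\bar\tau(T_i)-\bar\tau(T_j)$. Note that $|y_i|\le C\omega_B$.

The vector $a$ is orthogonal to the columns of $V$, and it satisfies $a^\top D=Q_B$ and $\|a-k(\bar t)e\|\lesssim1$. Therefore
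$$a^\top(Y-u)=Q_B\bar\tau(T_j)+k(\bar t)e^\top y+\tilde O(A_B).$$
Lemma A2(b) yields
$$e^\top y=\sum_iv(T_i)\Delta_i+\tilde O(A_B),\qquad\sum_iQ_i\Delta_i=\sum_iq(T_i)\Delta_i+\tilde O(A_B).$$
Because $kv=q$, the vector with entries $k(\bar t)v(T_i)-q(T_i)$ has norm $\tilde O(1)$. Hence
$$a^\top(Y-u)=\sum_iQ_i\bar\tau(T_i)+\tilde O(A_B).$$
Since $Y-\varepsilon=(Y-u)+\tilde u$, Step 3 completes the proof. $\blacksquare$

**Proof of Theorem 1:** By Lemma A4 and Assumption G(ii), $\sum_BA_B\le n^{1/2-\eta'}$ for some $\eta'>0$. Given all covariates and treatments, the sum of $(a_i-a_i^*)\varepsilon_i$ over the retained units has mean zero and variance $\tilde O(K)$. Summing Lemma A5 over the strata gives
$$Q_\bullet(\hat\tau-\tau_{\hat\theta})=\sum_{i=1}^n\phi_{\hat\theta,i}+o_P(\sqrt n),$$
where
$$\phi_\theta=J_\theta\big\{Q(\bar\tau(T)-\tau_\theta)+k(T_\theta)(D-F(T_\theta))u\big\}.$$

The indicators $J_\theta$ form a VC class. The factor in braces is Lipschitz in the finite dimensional parameter $(\theta,\tau_\theta)$, with envelope and Lipschitz constant $C(1+|u|)$. The class $\{\phi_\theta\}$, for $\theta$ near $\theta_0$, thus has a finite uniform entropy integral and is Donsker (van der Vaart and Wellner (1996, Theorem 2.5.2)). It is also $L_2$-continuous at $\theta_0$, since $T$ has a density. With $\Phi(\theta)=\mathbf E\phi_\theta$, stochastic equicontinuity gives
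$$\sum_i\phi_{\hat\theta,i}=\sum_i\phi_{\theta_0,i}+n\{\Phi(\hat\theta)-\Phi(\theta_0)\}+o_P(\sqrt n).$$

Since $\mathbf E[k(T)eu|X]=q(T)s$ and $\mathbf E[Q|X]=q(T)$, the definition of $\tau_\theta$ implies
$$\mathbf E\big[J_\theta\{Q(\bar\tau(T)-\tau_\theta)+k(T)eu\}\big]=\mathbf E\big[J_\theta q(T)\{\tau(X)-\tau_\theta\}\big]=0 .$$
Subtract this from $\Phi(\theta)$, and expand $k(T_\theta)(D-F(T_\theta))$ around $T$. We find
$$\Phi(\theta)=-\mathbf E[JQ]\,\Gamma^\top(\theta-\theta_0)+o(\|\theta-\theta_0\|).$$
The theorem follows, because $\phi_{\theta_0}=\mathbf E[JQ]\psi$ and $Q_\bullet/n\to_P\mathbf E[JQ]$. $\blacksquare$

**Proof of Theorem 2:** Normality follows from Theorem 1 and the central limit theorem.

Consider a stratum with $N>L^{C_1}$, and let $\bar H$ project onto all regressors, including $D$. By (5.3),
$$\hat u-u=y-\bar Hy-\bar Hu,\qquad\hat\tau_B-\bar\tau(T_j)=\tilde D^\top(y+u)/\|\tilde D\|^2 .$$
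Thus $\|\hat u-u\|$ and $\sqrt N|\hat\tau_B-\bar\tau(T_j)|$ are at most $C(\|y\|+\|\bar H\tilde u\|+\|\bar H\varepsilon\|)$. Here $\|y\|\le CA_B$. Since $\|\tilde D-e\|\lesssim1$, Step 2 gives
$$\|\bar H\tilde u\|\le\|H\tilde u\|+|\tilde D^\top\tilde u|/\|\tilde D\|\lesssim A_B .$$
The conditional mean of $\|\bar H\varepsilon\|^2$ is bounded, because $\bar H$ has bounded rank.

Each smaller stratum contributes $\tilde O(1)$ to the conditional mean of the sum in (5.4) below. Also $A_B\le C\sqrt n$, so $\sum_BA_B^2\le Cn^{1-\eta'}$. Consequently,
$$\sum_{i:\,t_i\in\mathcal T}\big\{(\hat u_i-u_i)^2+(\hat\tau_{B(i)}-\bar\tau(T_i))^2\big\}=O_P(n^{1-\eta'/2}).\tag{5.4}$$

The indicators $J_{\hat\theta}$ and $J$ differ only when $T$ is within $C\delta$ of an endpoint of $\mathcal T$. Together with (5.4), the smoothness of $k$ and $F$, and the law of large numbers, this gives $n^{-1}\sum_i(\hat\psi_i-\psi_i)^2\to_P0$ and $\hat\Gamma\to_P\Gamma$. The proposed variance estimator is therefore consistent.

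The conventional estimator equals $nQ_\bullet^{-2}\sum_ia_i^2\hat u_i^2$. Lemma A5 implies $\max_i|a_i|\lesssim1$, so
$$\sum_i(a_i\hat u_i-a_i^*u_i)^2\lesssim\sum_i(\hat u_i-u_i)^2+\sum_i(a_i-a_i^*)^2u_i^2 .$$
The last sum has conditional mean $\tilde O(K)$. By (5.4), the left side is $o_P(n)$, and the limit $\Omega_c$ follows. $\blacksquare$

### 5.3 Proof of Theorem 3

For each $\theta$, form the *full tree* by splitting every group with more than $L^2$ units, regardless of any test, down to depth $\lceil2L\rceil$. In Example 2 this is a forest with a fixed number of roots, and in this subsection $I_B$ denotes the interval that defines the node $B$.

The depth limit does not bind. This is clear in Example 1. In Example 2, (5.1) shows that $N>L^2$ implies $|I_B|\ge1/n$. Given the covariates, the tree and the ordering are determined by the signs of $n^C$ affine functions of $\theta$. So at most $n^C$ different trees arise.

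Let $z_B$ be the vector of ranks in $B$, centered and scaled to unit length. With $\sigma_i=\sqrt{v(T_i)}$, put
$$W_B=\sum_{i\in B}z_{B,i}\,e_i/\sigma_i .$$
Call a node *even* if $N\ge L^3$ and each of its two children has between $0.495N$ and $0.505N$ units.

**Lemma B1:** *With probability approaching one, in every full tree, each connected set of even nodes with $|W_B|>0.97$ has at most $CL$ members.*

**Proof:** Condition on the covariates, and fix a tree and a node $B_0$. By a union bound, it suffices to prove the claim for sets whose top node is $B_0$, with failure probability $O(n^{-A})$ for an arbitrary fixed $A$.

*Step 1: Gaussian coupling.* We use the following form of the theorem of Sakhanenko (1984). Let $x_1,\dots,x_n$ be independent, with mean zero, variance one and $|x_i|\le M$. They can be coupled with i.i.d. standard normal variables $\zeta_i$ so that
$$\mathbf E\exp\Big(c_0\max_{l\le n}\Big|\sum_{i\le l}(x_i-\zeta_i)\Big|\Big)\le1+Cn,$$
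where the constants depend only on $M$.

Apply this to $e_i/\sigma_i$ in sorted order, and let $W_B^*=z_B^\top\zeta$. Outside an event of probability $O(n^{-A})$, the maximum above is at most $CL$. Summation by parts then gives $|W_B-W_B^*|\le CL/\sqrt N\le0.02$ for all even nodes. It remains to treat the even nodes with $|W_B^*|>0.95$, which we call *active*.

*Step 2: exploration.* Start by revealing $W_{B_0}^*$. As long as some revealed active node has not been expanded, expand one such node, chosen by a fixed rule, by revealing the values of its two children. We must bound the total number of expansions.

At each stage, the revealed nodes that have not been expanded partition $B_0$. The centered restrictions of $\zeta$ to these nodes are independent of one another and of the node means of $\zeta$. A rank vector restricted to a run is an affine function of the ranks in that run. Every revealed value is therefore a function of these means and of the values $W^*$ at these nodes. It follows that the past carries no information about the centered restriction to a node $B$ beyond $W_B^*$.

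So when a node $B$ with $W_B^*=x$ is expanded, a child $B'$ of size $N'$ has the conditional law
$$W_{B'}^*=\alpha x+\sqrt{1-\alpha^2}\,Z,\qquad\alpha^2=\frac{N'(N'^2-1)}{N(N^2-1)}\in[0.12,\,0.13],$$
with $Z$ standard normal.

*Step 3: negative drift.* For a symmetric interval $I$ and any real $y$, the inequality $\cosh\ge1$ gives $P\{Z+y\in I\}\ge e^{-y^2/2}P\{Z\in I\}$. Since $0.95/\sqrt{0.88}>1$ and $P\{|Z|\le1\}>2/3$, we have, conditionally on the past,
$$P\{|W_{B'}^*|>0.95\}\le1-\frac23\exp\Big(-\frac{\alpha^2x^2}{2(1-\alpha^2)}\Big)\le\frac13+0.05x^2 .$$
Let $\Lambda(x)=1+0.15x^2$. Then
$$\mathbf E\big[\Lambda(W_{B'}^*)1\{B'\text{ is active}\}\big]\le\frac13+0.05x^2+0.15(0.88+0.13x^2)\le0.47\Lambda(x).$$

Let $U_l$ be the sum of $\Lambda(W_B^*)$ over the revealed active nodes that remain unexpanded after $l$ expansions. An expansion removes one node and reveals two. Its increment $U_{l+1}-U_l$ therefore has conditional mean at most $-0.06\Lambda(x)\le-0.06$.

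Let $Z_1,Z_2$ be the normal variables of the two children. If $|x|\le8$, the increment is at most $C(1+Z_1^2+Z_2^2)$ in absolute value. If $|x|>8$, it is bounded above by
$$1-0.072x^2+0.3(Z_1^2+Z_2^2)\le-3+0.3(Z_1^2+Z_2^2),$$
and the right side has negative mean. Expanding the exponential to second order in each case, we obtain constants $\beta,\beta'>0$ such that
$$\mathbf E\big[e^{\beta(U_{l+1}-U_l)}\,\big|\,\text{past}\big]\le e^{-\beta'}$$
whenever an expansion takes place. We take $\beta$ small enough that $\mathbf Ee^{\beta\Lambda(Z)}<\infty$. Since $U_l\ge0$,
$$P\{\text{at least }l\text{ expansions}\}\le e^{-\beta'l}\,\mathbf Ee^{\beta\Lambda(Z)} .$$
Taking $l=\lceil CL\rceil$ with $C$ large finishes the proof. $\blacksquare$

Call a node *regular* if
$$N\ge L^3,\qquad\sqrt N\,|I_B|\le1/L,\qquad\sup_{I_B}f_\theta\le(1+1/L)\inf_{I_B}f_\theta.\tag{5.5}$$

**Lemma B2:** *Uniformly over $\theta\in\Theta_n$:*

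*(a) The full tree has $\tilde O(n^{1/3})$ irregular nodes with $N\ge L^3$.*

*(b) Every regular node is even and satisfies $S_B=(1+o(1))W_B+o(1)$, uniformly over such nodes.*

**Proof:** (a) There are $O(L)$ depths, and the intervals at a given depth are disjoint subsets of $\mathcal T$. For $N\ge L^3$, (5.1) gives $N\le Cn|I_B|$ and $P\{T_\theta\in I_B\}\ge1/n$.

If the second condition in (5.5) fails, then $|I_B|\ge c_0(nL^2)^{-1/3}$. If $\sup_{I_B}f_\theta\le n^{-2/3}$, then $|I_B|\ge n^{-1/3}$. Each depth has $\tilde O(n^{1/3})$ nodes of these two kinds. On any other irregular node with $N\ge L^3$, the function $\sqrt{f_\theta}$ oscillates by at least $n^{-1/3}/(3L)$. Assumption SR allows $\tilde O(n^{1/3})$ such nodes at each depth.

(b) Let $f_*=\inf_{I_B}f_\theta$. By Lemma A2(a) and (5.5), the $l$-th smallest index in $B$ satisfies
$$nf_*(t_{(l)}-\inf I_B)=l+O(N/L).$$
Hence $\|b^\circ-z_B\|\le C/L$, where $b^\circ=(t-\bar t)/\|t-\bar t\|$.

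Evenness is automatic in Example 1. In Example 2, the two halves of $I_B$ have probabilities in the ratio $1+o(1)$, so evenness follows from Lemma A2(a).

Let $b$ be the vector of the $G(t_i)$, centered and scaled to unit length. The function $G(t)-G'(\bar t)t$ has Lipschitz constant $C|I_B|$ on $I_B$, so $\|b-b^\circ\|\le C|I_B|$. Write
$$b^\top D-\sigma_jW_B=b^\top p+(b-b^\circ)^\top e+(b^\circ-z_B)^\top e+\sum_iz_{B,i}(1-\sigma_j/\sigma_i)e_i .$$
By Cauchy–Schwarz and Lemma A2(b),(c), the four terms are bounded in absolute value by
$$C\sqrt N(|I_B|+\delta),\qquad C\sqrt N|I_B|,\qquad C/\sqrt L,\qquad C\sqrt L(|I_B|+\delta).$$
All four are $o(1)$, since (5.1) and (5.5) imply $N\le Cn^{2/3}$.

Lemma A2(b) also gives $|W_B|\le C\sqrt L$, $N_1/N=p_j+o(1)$, and
$$\sum_iD_ib_i^2=\sum_iD_iz_{B,i}^2+o(1)=p_j+o(1).$$
The within-group sums of squares of $b$ are thus $p_j+o(1)$ for the treated and $1-p_j+o(1)$ for the controls. Both the pooled and the separate-variance standard errors equal $(1+o(1))/(N\sigma_j)$. The difference in means is $(1+o(1))\,b^\top D/(N\sigma_j^2)$. Taking the ratio proves (b). $\blacksquare$

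**Proof of Theorem 3:** Runs with at least $L^2/3$ units contain at least $c_0N$ units of each treatment group. So the minimum counts in Example 1 do not bind when $N>L^2$. In both examples, a group with $N>L^2$ is split exactly when $|S_B|>c$, and Assumption G(i) holds. At least $c_0n$ units are retained, so Lemma A4 gives the lower bound on $K$.

Consider the regular nodes that the algorithm splits. Since $c\ge1$, Lemma B2(b) shows that they are even and have $|W_B|>0.97$. By Lemma B1, each connected component of this set has at most $CL$ nodes. The top of a component is either a root or a child of an irregular node with $N\ge L^3$. By Lemma B2(a), there are $\tilde O(n^{1/3})$ components.

The algorithm therefore splits $\tilde O(n^{1/3})$ nodes with $N\ge L^3$. After these splits there are $\tilde O(n^{1/3})$ groups, and each is either a final stratum or has fewer than $L^3$ units. Hence $K\lesssim n^{1/3}$, which also gives Assumption G(ii). $\blacksquare$

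### 5.4 Proof of Proposition 1

Let $X_1$ be uniform on $[0,1]$, let $X_2$ be an independent fair sign, and let $Y=X_2$. Take $F$ logistic, $G$ the identity, $\hat\theta=\theta_0=(1,0)^\top$ and $Q=1$. Use differences in means and no trimming.

With $m=\lfloor\sqrt n\rfloor$, cut the sorted sample into runs of size $2m$ and at most one shorter run. Let $\Delta_l$ be the change in $n\hat\tau$ caused by halving the $l$-th full run. Form one stratification by halving the runs with $\Delta_l>0$, and another by halving those with $\Delta_l<0$. Since $Y$ is a covariate, both are functions of $(X_i,D_i)_{i\le n}$, and both have $K=O(\sqrt n)$.

The runs and their halves are determined by $X_1$ and have index range $O(n^{-1/2})$. By Lemma A2(b), each of them satisfies $|b^{\circ\top}D|\le C\sqrt L$. Hence $|S_B|\le C\sqrt L$ when $N>L^2$, and Assumption G(i) holds for both stratifications.

Let $\hat p_1$ and $\hat p_2$ be the treated fractions in the two halves of a full run. Given all values of $X_1$ and $D$, the variable $\Delta_l$ is a weighted sum of independent signs. When $0<\hat p_1,\hat p_2<1$, a treated unit in the first half has weight $1/\hat p_1-2/(\hat p_1+\hat p_2)$. The conditional variance of $\Delta_l$ is then at least $m\hat p_1(\hat p_1-\hat p_2)^2/4$.

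Given the values of $X_1$ alone, the Berry–Esseen theorem shows that this variance exceeds a positive constant with probability bounded away from zero. The Paley–Zygmund inequality then gives $P\{|\Delta_l|>c_0\}\ge c_0$, conditionally on the values of $X_1$. The $\Delta_l$ are independent under the same conditioning. With probability approaching one, the two estimates therefore differ by
$$\frac1n\sum_l|\Delta_l|\ge c_0n^{-1/2}.$$
They cannot both satisfy the representation in Theorem 1. $\blacksquare$
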